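\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}

\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbG}{\mathbf{G}}
\newcommand{\bbQ}{\mathbf{Q}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbZ}{\mathbf{Z}}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ob}{ob}
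\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Local points of Fourier--Mukai partners]{Local points of Fourier--Mukai partners\\ via Brauer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F08, 14G05, 14G20, 14K15}

\begin{abstract}
Addington, Antieau, Frei and Honigs have found abelian varieties over $\bbQ$ which are derived equivalent to varieties without rational points. We prove that this cannot happen over a $p$-adic field, in any dimension. More generally, the existence of a $p$-adic point is a derived invariant of $n$-folds whose Albanese dimension or Kodaira dimension is at least $n-1$. It follows that every Fourier--Mukai partner of an abelian variety over a number field represents a $2$-torsion element of a Tate--Shafarevich group.
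\end{abstract}

\maketitle

\section{Introduction: rational points, torsors, and Brauer classes}
Let $K$ be a field. H.~Esnault has asked whether the existence of a rational point on a smooth projective $K$-variety depends only on its derived category; see \cite{AAFH,HT}. Over $\bbQ$ the answer is negative, even for abelian varieties:

\begin{theorem}{(see~\cite[Thm.~1]{AAFH})}\label{thm:AAFH}
For every $g\geq 2$ there are an abelian variety $A$ of dimension $g$ over $\bbQ$ and an $A$-torsor $Y$ such that $A$ and $Y$ are derived equivalent and $Y(\bbQ)=\emptyset$.
\end{theorem}

The answer is positive for curves of genus one \cite{AKW}, and, over finite fields, for abelian varieties and in dimension at most three \cite{Honigs1,Honigs2,LO1}. Over local fields, the closest earlier work is that of Hassett and Tschinkel \cite{HT}. They give a positive answer for K3 surfaces over $\bbR$ and, under assumptions on the reduction, over $p$-adic fields. The analogous statement for twisted K3 surfaces fails over $\bbQ_2$; see \cite{ADPZ}.

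Our first result settles Esnault's question over local fields of characteristic zero for abelian varieties and their torsors.

\begin{theorem}[Albanese torsors]\label{thm:albanese}
Let $K$ be a local field of characteristic zero, and let $X$ and $Y$ be derived equivalent smooth projective $K$-varieties. Then the Albanese torsors of $X$ and $Y$ have the same period. If $X$ is a torsor under an abelian variety, then so is $Y$, and $X(K)\neq\emptyset$ if and only if $Y(K)\neq\emptyset$.
\end{theorem}

The next one gives a positive answer for a much larger class of varieties. It makes no assumption on the reduction or on the residue characteristic.

\begin{theorem}[Local points]\label{thm:main}
Let $K$ be a local field of characteristic zero or $\bbC(\!(t)\!)$. Let $X$ and $Y$ be derived equivalent smooth projective $K$-varieties of dimension $n$, and let $a$ be the Albanese map of $X_{\ov K}$. Assume that
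\begin{equation}\label{eq:hyp}
\kappa\big(X_{\ov K},\,\omega_X^{m}\otimes a^\ast H\big)\geq n-1
\end{equation}
for some integer $m$ and some line bundle $H$ on the Albanese variety. Then, for every finite extension $L$ of $K$, we have
\begin{equation}\label{eq:points}
X(L)\neq\emptyset\quad\Longleftrightarrow\quad Y(L)\neq\emptyset\,.
\end{equation}
\end{theorem}

Condition \eqref{eq:hyp} holds as soon as the Albanese dimension, the Kodaira dimension, or the anticanonical Iitaka dimension of $X$ is at least $n-1$. A relative version, which applies to equivalences between elliptic fibrations or between Lagrangian fibrations, is given in Theorem~\ref{thm:relative}. For zero-cycles one can go a step further.

\begin{theorem}\label{thm:index}
Let $K$ be a local field of characteristic zero, and let $X$ and $Y$ be derived equivalent smooth projective $K$-varieties of dimension $n$. Assume that $\omega_X$ or $\omega_X^{-1}$ has Iitaka dimension at least $n-2$, or that $n=3$ and $\omega_X$ is not torsion. Then $X$ and $Y$ have the same index.
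\end{theorem}

Finally, over number fields we obtain the following constraint on all examples of the kind found in Theorem~\ref{thm:AAFH}.

\begin{theorem}\label{thm:sha}
Let $K$ be a number field and $Y$ a smooth projective $K$-variety which is derived equivalent to an abelian variety. Then $Y$ is a torsor under an abelian variety $B$, and its class lies in $\Sha(K,B)[2]$.
\end{theorem}

These four statements are proved in Sections~\ref{sec:torsors} and~\ref{sec:local}. There are two ingredients. The first is that a Galois invariant autoequivalence has an obstruction to descent in $\Br(K)$, and that this class is preserved by conjugation. By Rouquier's theorem, the obstructions coming from $\Pic^0$ form a derived invariant subgroup of $\Br(K)$, and local Tate duality computes its order. The second ingredient is that every equivalence restricts, over a dense open set, to a family of equivalences between varieties with torsion canonical bundle; see Proposition~\ref{prop:fibration}. Over a local field, a rational point can be moved into this open set.

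We do not answer Esnault's question for all varieties over $p$-adic fields. Our arguments reduce the general case to that of varieties with trivial canonical bundle which are not geometrically abelian; see Remark~\ref{rem:reduction}.

\subsection*{Notations}
From now on $K$ is a field of characteristic zero, with algebraic closure $\ov K$ and absolute Galois group $\Gamma$. A bar denotes base change to $\ov K$. Varieties are separated and geometrically integral, and all functors are derived. For a smooth projective variety $X$ we write $\mathrm D(X)$ for the bounded derived category of coherent sheaves, $q(X)$ for $\dim H^1(X,\cO_X)$, and $\ind(X)$ for the greatest common divisor of the degrees of the closed points. We call $X$ and $Y$ \emph{derived equivalent} if there is a $K$-linear exact equivalence $\mathrm D(X)\simeq\mathrm D(Y)$. The Iitaka dimension is denoted by $\kappa$. The \emph{period} of a torsor under an abelian variety $A$ is the order of its class in $H^1(K,A)$.

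\section{Invertible kernels}\label{sec:kernels}
Let $U$ and $V$ be smooth $K$-varieties, and let $\QCoh(U)$ be the stable $\infty$-category of quasi-coherent complexes on $U$. By To\"en's theorem \cite[Thm.~8.9]{Toen}, the colimit preserving $K$-linear functors $\QCoh(U)\to\QCoh(V)$ correspond to the kernels $P\in\QCoh(U\times V)$. Composition corresponds to convolution, which we denote by $\ast$. In particular $\QCoh(U\times U)$ is monoidal and acts on $\QCoh(U)$. The direct image $\Delta_\ast$ along the diagonal is a monoidal functor, and $\Delta_\ast E$ acts by tensoring with $E$.

An invertible kernel $P$ gives a $K$-linear monoidal equivalence
\begin{equation}\label{eq:conj}
c_P:\QCoh(U\times U)\too\QCoh(V\times V)\,,\qquad N\longmapsto P\ast N\ast P^{-1}\,,
\end{equation}
which is compatible with the actions on $\QCoh(U)$ and $\QCoh(V)$.

Let $X$ and $Y$ be derived equivalent smooth projective $K$-varieties. By Orlov's theorem, the equivalence is given by an invertible kernel $P\in\mathrm D(X\times Y)$. Write $p_X$ and $p_Y$ for the projections of $X\times Y$. We will use the following facts.
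\begin{itemize}
\item[(F1)] The kernels $P$ and $P^{-1}$ have the same support in $X\times Y$. This support maps onto $X$ and onto $Y$ with connected geometric fibres; see \cite[Prop.~5.9, Lemmas~6.4 and~6.11]{Huybrechts}.
\item[(F2)] We have $\dim X=\dim Y$ and $c_P(\Delta_\ast\omega_X)\simeq\Delta_\ast\omega_Y$. The latter means that $P\otimes p_X^\ast\omega_X\simeq P\otimes p_Y^\ast\omega_Y$; see \cite[Prop.~4.1 and \S5.1]{Huybrechts}. In particular $\omega_X$ and $\omega_Y$ have the same order.
\item[(F3)] Let $G_X$ be the set of isomorphism classes of kernels $(\id,\varphi)_\ast\cL$ on $\ov X\times\ov X$, where $\varphi\in\Aut^0(\ov X)$ and $\cL\in\Pic^0(\ov X)$. It is a group under convolution, and $c_{\ov P}$ maps $G_X$ bijectively onto $G_Y$. This is Rouquier's theorem \cite[Thm.~4.18]{Rouquier}; see also \cite[Lemma~3.1]{PS}.
\item[(F4)] We have $q(X)=q(Y)$, by Popa and Schnell \cite{PS}.
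\end{itemize}

The following determinant argument goes back to Kawamata \cite{Kawamata}.

\begin{lemma}\label{lem:det}
Let $E$ be a perfect complex on a $\ov K$-variety $W$, and let $\nu:C\to W$ be a morphism from a smooth projective variety, with image in $\Supp E$. There is an integer $r>0$ such that $\nu^\ast\cL^r$ is trivial for every line bundle $\cL$ satisfying $E\otimes\cL\simeq E$.
\end{lemma}

\begin{proof}
The support of $\nu^\ast E$ is the whole of $C$, so one of its cohomology sheaves $\cH$ has rank $r>0$. Take determinants in the isomorphism $\cH\otimes\nu^\ast\cL\simeq\cH$.
\end{proof}

We will need to carry equivalences over to fibres and to finite covers. Both operations are instances of the next lemma.

\begin{lemma}\label{lem:algebras}
Let $P\in\QCoh(U\times V)$ be invertible and let $\cA$ be a quasi-coherent sheaf of $\cO_U$-algebras. Assume that $c_P(\Delta_\ast\cA)\simeq\Delta_\ast\cB$ for a quasi-coherent sheaf $\cB$. Then the images of the unit and of the multiplication of $\cA$ make $\cB$ into an $\cO_V$-algebra, and $P$ induces a $K$-linear equivalence between $\cA$-modules in $\QCoh(U)$ and $\cB$-modules in $\QCoh(V)$.
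\end{lemma}

\begin{proof}
The equivalence \eqref{eq:conj} makes $\Delta_\ast\cB$ into an algebra in $\QCoh(V\times V)$, whose modules in $\QCoh(V)$ correspond to the $\cA$-modules in $\QCoh(U)$. We must check that this algebra structure comes from one on $\cB$. For $j\geq 0$, the derived tensor power $\cB^{\otimes j}$ has no cohomology in positive degrees. The functor $\Delta_\ast$ is t-exact and is fully faithful on sheaves. Hence the spaces of maps $\cB^{\otimes j}\to\cB$ and $\Delta_\ast(\cB^{\otimes j})\to\Delta_\ast\cB$ are both equivalent to the discrete set $\Hom(\cH^0(\cB^{\otimes j}),\cB)$. So $\Delta_\ast$ identifies the endomorphism operads of $\cB$ and $\Delta_\ast\cB$, and therefore also their algebra structures.
\end{proof}

As a first application we lift equivalences to canonical covers. Over $\bbC$ this is a theorem of Bridgeland and Maciocia \cite{BM}. Over $K$ the canonical cover has several twisted forms, which have to be matched.

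\begin{proposition}\label{prop:cover}
Let $F$ and $F'$ be derived equivalent smooth projective $K$-varieties. Assume that $\omega_F$ is torsion and that $F(K)\neq\emptyset$. Then there are finite \'etale covers $V\to F$ and $V'\to F'$ such that $V$ and $V'$ are derived equivalent $K$-varieties with trivial canonical bundles, and $V(K)\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $P$ be the kernel of an equivalence, and let $m$ be the common order of $\omega_F$ and $\omega_{F'}$. This order does not change over $\ov K$. Choose $x\in F(K)$ and a generator $e$ of the fibre of $\omega_F$ at $x$. Let $\tau:\omega_F^m\to\cO_F$ be the isomorphism which sends $e^m$ to $1$. It defines an algebra
$$\cA_\tau=\cO_F\oplus\omega_F\oplus\dots\oplus\omega_F^{m-1}\,.$$
The scheme $V=\Spec\cA_\tau$ is finite \'etale over $F$, and its canonical bundle is trivial. It is geometrically connected because $H^0(F,\omega_F^i)=0$ for $0<i<m$. Its fibre over $x$ is $\Spec K[z]/(z^m-1)$, so $V(K)\neq\emptyset$.

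Fix an isomorphism $c_P(\Delta_\ast\omega_F)\simeq\Delta_\ast\omega_{F'}$ as in (F2). Its tensor powers identify $c_P(\Delta_\ast\omega_F^i)$ with $\Delta_\ast\omega_{F'}^i$, and carry $\tau$ to an isomorphism $\tau':\omega_{F'}^m\to\cO_{F'}$. The multiplication of $\cA_\tau$ is built from $\tau$ and the associativity constraints, so it is carried to the multiplication of the algebra $\cA_{\tau'}$ on $F'$. Put $V'=\Spec\cA_{\tau'}$. Lemma~\ref{lem:algebras} gives $\QCoh(V)\simeq\QCoh(V')$, and we pass to compact objects.
\end{proof}

\section{Brauer classes of invariant complexes}\label{sec:brauer}

\begin{definition}
Let $W$ be a smooth projective $K$-variety. An object $E\in\mathrm D(\ov W)$ is \emph{invariant} if $\End(E)=\ov K$ and $E$ is isomorphic to its conjugate ${}^\sigma\! E$ for every $\sigma\in\Gamma$.
\end{definition}

An invariant object descends to an object $E_L$ over some finite Galois extension $L/K$. For $\sigma\in\mathrm{Gal}(L/K)$, the $L$-vector space $\Hom({}^\sigma\! E_L,E_L)$ has dimension one and is generated by an isomorphism $u_\sigma$, since this is so after extending scalars to $\ov K$. The equation
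\begin{equation}\label{eq:cocycle}
u_\sigma\circ{}^\sigma\! u_\rho=c(\sigma,\rho)\,u_{\sigma\rho}
\end{equation}
defines a $2$-cocycle with values in $L^\times$. Its class
$$\ob(E)\in\Br(K)$$
does not depend on the choices made. Applied to line bundles on a smooth projective variety $X$, this construction gives the usual homomorphism
\begin{equation}\label{eq:delta}
\delta_X:\Pic^0(\ov X)^\Gamma\too\Br(K)\,.
\end{equation}

\begin{lemma}\label{lem:ob}
Let $\Psi:\mathrm D(\ov W)\to\mathrm D(\ov{W'})$ be a Fourier--Mukai functor whose kernel is defined over $K$. If $E$ is invariant and $\End(\Psi E)=\ov K$, then $\Psi E$ is invariant and $\ob(\Psi E)=\ob(E)$.
\end{lemma}

\begin{proof}
Over $L$, the functor $\Psi$ is $L$-linear and commutes with conjugation by the elements of $\mathrm{Gal}(L/K)$, compatibly with their products. Hence the isomorphisms $\Psi(u_\sigma)$ satisfy \eqref{eq:cocycle} with the same cocycle.
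\end{proof}

\begin{proposition}\label{prop:image}
If $X$ and $Y$ are derived equivalent smooth projective $K$-varieties, then $\delta_X$ and $\delta_Y$ have the same image in $\Br(K)$.
\end{proposition}

\begin{proof}
Let $P$ be the kernel of an equivalence and let $\cL\in\Pic^0(\ov X)^\Gamma$. Both $\Delta_\ast$ and $c_P$ are Fourier--Mukai functors with kernels defined over $K$. By Lemma~\ref{lem:ob}, the object $N=c_{\ov P}(\Delta_\ast\cL)$ is invariant and $\ob(N)=\delta_X(\cL)$.

By (F3) we have $N\simeq(\id,\psi)_\ast\cM$ for some $\psi\in\Aut^0(\ov Y)$ and $\cM\in\Pic^0(\ov Y)$. The support of $N$ is the graph of $\psi$ and is stable under $\Gamma$, so $\psi$ is defined over $K$. The line bundle $\cM$ is the direct image of $N$ under the first projection. A second application of Lemma~\ref{lem:ob} shows that $\cM$ is invariant and that $\delta_Y(\cM)=\ob(N)=\delta_X(\cL)$. This proves one inclusion, and the other follows by symmetry.
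\end{proof}

Let $A$ be an abelian variety over $K$, with dual $\widehat A$. By the Barsotti--Weil formula, a point $\cL\in\widehat A(K)$ defines an extension of commutative $K$-groups
$$0\too\bbG_m\too E_\cL\too A\too 0\,,$$
in which $E_\cL$ is the $\bbG_m$-torsor attached to $\cL$. The corresponding coboundary maps $H^1(K,A)\to H^2(K,\bbG_m)$ define the \emph{Tate pairing}
$$\langle-,-\rangle:\widehat A(K)\times H^1(K,A)\too\Br(K)\,.$$
For an $A$-torsor $T$ we have $\Pic^0(\ov T)^\Gamma=\widehat A(K)$. The following description of $\delta_T$ is classical (compare \cite{Lichtenbaum}).

\begin{lemma}\label{lem:tate}
Up to a sign, $\delta_T$ is the homomorphism $\langle-,[T]\rangle$.
\end{lemma}

\begin{proof}
Identify $\ov T$ with $\ov A$ in such a way that $\sigma\in\Gamma$ acts by $x\mapsto a_\sigma+\sigma(x)$, where $(a_\sigma)$ is a cocycle representing $[T]$. Lift $(a_\sigma)$ to a continuous cochain $(e_\sigma)$ with values in $E_\cL(\ov K)$. The maps $e\mapsto e_\sigma+\sigma(e)$ lift the Galois action on $\ov T$ to semilinear automorphisms of the $\bbG_m$-torsor $\ov E_\cL$. Their failure to form an action is measured by the cocycle $e_\sigma+\sigma(e_\rho)-e_{\sigma\rho}$. This cocycle therefore represents $\pm\delta_T(\cL)$, and by definition it represents $\langle\cL,[T]\rangle$.
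\end{proof}

\section{The fibration attached to an equivalence}\label{sec:fibration}
In this section $K$ is uncountable. Let $X$ and $Y$ be smooth projective $K$-varieties, let $P\in\mathrm D(X\times Y)$ be invertible, and let $Z$ be its support, with the reduced structure. By (F1), the fibres $Z_y\subset\ov X$, for $y\in Y(\ov K)$, are connected. Consider the smallest equivalence relation on $X(\ov K)$ for which any two points of the same $Z_y$ are equivalent. We call its classes the \emph{$P$-classes}. They are permuted by $\Gamma$.

We will use the quotient theorem of Campana \cite{Campana}, in the form given by Koll\'ar \cite[Thm.~IV.4.16]{Kollar}. It says that, for the equivalence relation generated by a proper family of connected closed subschemes of a normal proper variety, there are a dense open subset and a proper morphism defined on it, each of whose fibres is an entire equivalence class.

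Toda \cite{Toda} has shown that an equivalence restricts to the fibres of the canonical fibration. Related results are due to Lieblich and Olsson \cite{LO2} and to Caucci, Lombardi and Pareschi \cite{CLP}. The following variant uses only the support of the kernel.

\begin{proposition}\label{prop:fibration}
There are dense open subsets $X^0\subset X$ and $Y^0\subset Y$, a smooth affine $K$-variety $S$, and smooth proper surjective morphisms $f:X^0\to S$ and $g:Y^0\to S$ with the following properties:
\begin{itemize}
\item[(i)] the fibres of $f$ over $\ov K$ are $P$-classes, and they are smooth projective varieties with torsion canonical bundle;
\item[(ii)] for every finite extension $L/K$ and every $s\in S(L)$, the fibres $X_s$ and $Y_s$ are derived equivalent smooth projective $L$-varieties.
\end{itemize}
\end{proposition}

\begin{proof}
We begin by constructing $f$. Let $\pi:X'\to S'$ be a quotient over $\ov K$, given by the theorem just quoted. After shrinking $S'$, we may assume that it is smooth and affine and that $\pi$ is smooth and surjective. As the fibres are connected, $\pi_\ast\cO_{X'}=\cO_{S'}$ in degree zero. The open set $X'$ has finitely many Galois conjugates. Their intersection is a union of $P$-classes, so it is of the form $\pi^{-1}(S'')$ with $S''$ open and dense in $S'$. Choose a nonzero $h\in\cO(S')$ which vanishes outside $S''$. Regard it as a function on the $\Gamma$-stable open set $\pi^{-1}(S'')$, and let $h'\in\cO(S'')$ be the product of its finitely many conjugates. The locus $\{h'\neq 0\}\subset S''$ is a principal open subset of the affine variety $\{h\neq0\}$, so it is affine. Its preimage is $\Gamma$-stable, and descends to an open subset $X^0\subset X$. Put $S=\Spec H^0(X^0,\cO)$. By flat base change, the canonical map $f:X^0\to S$ becomes a restriction of $\pi$ over $\ov K$.

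Let us prove (i). Apply Lemma~\ref{lem:det} to $\ov P$ and to the normalizations of the curves in $\ov Z$. By (F2), the line bundles $p_X^\ast\omega_X$ and $p_Y^\ast\omega_Y$ are numerically equivalent on $\ov Z$. Numerical triviality can be tested after pullback by a proper surjection. Hence, if $\omega_X$ is numerically trivial on a closed subset $C\subset\ov X$, then $\omega_Y$ is numerically trivial on $C'=p_Y(\ov Z\cap p_X^{-1}C)$, and $\omega_X$ is numerically trivial on the closed subset
$$R(C)=p_X(\ov Z\cap p_Y^{-1}C')\,.$$
Let $F$ be a fibre of $f$ over $\ov K$ and let $x\in F(\ov K)$. Then $F(\ov K)$ is the union of the closed subsets $R^j(\{x\})$ for $j\geq 0$. Since $F$ is irreducible and $\ov K$ is uncountable, $F$ is equal to one of them. The normal bundle of $F$ is trivial, so $\omega_F\simeq\omega_X|_F$ is numerically trivial. It is therefore torsion; see \cite{Beauville}.

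We now construct $g$. Each $Z_y$ is either contained in $\ov{X^0}$ or disjoint from it. So the open set $Y^0=Y\setminus p_Y(Z\setminus p_X^{-1}X^0)$ satisfies
$$Z\cap(X^0\times Y)=Z\cap(X\times Y^0)\,.$$
Denote this scheme by $Z^0$. Since $P$ and $P^{-1}$ are supported on $Z$, their convolutions commute with restriction to $X^0$ and $Y^0$. Hence the restriction $P^0$ of $P$ to $X^0\times Y^0$ is invertible. On the endomorphisms of the unit objects, $c_{P^0}$ induces an isomorphism of $K$-algebras
$$\cO(S)=H^0(X^0,\cO)\stackrel{\sim}{\too}H^0(Y^0,\cO)\,,$$
and this defines $g:Y^0\to S$. By the definition of $c_{P^0}$, the functions $p_X^\ast f^\ast b$ and $p_Y^\ast g^\ast b$ induce the same endomorphism of $P^0$, for every $b\in\cO(S)$. Their difference kills the cohomology sheaves of $P^0$, so $fp_X=gp_Y$ on $Z^0$. This common map $Z^0\to S$ is proper and surjective, and $Z^0\to Y^0$ is surjective. It follows that $g$ is proper and surjective. All of this remains true if we replace $S$ by an affine open subset, and $X^0$ and $Y^0$ by its preimages. By generic smoothness we may thus assume that $g$ is smooth.

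It remains to prove (ii). After extending scalars we may assume that $L=K$. After shrinking $S$ around $s$, we may assume that the ideal of $s$ is generated by a regular sequence $b_1,\dots,b_r$. Since $f$ and $g$ are flat, we have
$$\cO_{X_s}\simeq\bigotimes_i\mathrm{cone}(f^\ast b_i:\cO_{X^0}\to\cO_{X^0})\,,\qquad
\cO_{Y_s}\simeq\bigotimes_i\mathrm{cone}(g^\ast b_i:\cO_{Y^0}\to\cO_{Y^0})\,.$$
The functor $c_{P^0}$ is exact and monoidal, and it sends $f^\ast b_i$ to $g^\ast b_i$. So it sends the canonical map $\Delta_\ast\cO_{X^0}\to\Delta_\ast\cO_{X_s}$ to the canonical map $\Delta_\ast\cO_{Y^0}\to\Delta_\ast\cO_{Y_s}$. The sheaf $\cO_{Y_s}$ has only one $\cO_{Y^0}$-algebra structure with this unit. Lemma~\ref{lem:algebras} now gives a $K$-linear equivalence $\QCoh(X_s)\simeq\QCoh(Y_s)$. Comparing the endomorphisms of the identity functors, we get $H^0(Y_s,\cO)=H^0(X_s,\cO)=K$, so $Y_s$ is geometrically connected. Passing to compact objects gives (ii).
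\end{proof}

\section{Torsors under abelian varieties}\label{sec:torsors}
Recall that a smooth projective $K$-variety $X$ has a universal morphism $X\to\Alb^1_X$ to a torsor under its Albanese variety, and that this morphism induces an isomorphism on $\Pic^0$. It is itself an isomorphism if $\ov X$ is an abelian variety.

\begin{lemma}\label{lem:abelian}
Let $V$ be a smooth projective $K$-variety of dimension $d$ with trivial canonical bundle and $q(V)\geq d-1$. Then $V$ is a torsor under an abelian variety, and so is every smooth projective variety derived equivalent to $V$.
\end{lemma}

\begin{proof}
By (F2) and (F4) the assumptions are derived invariant. So it suffices to show that $\ov V$ is an abelian variety, and for this we may assume that the base field is $\bbC$. By the theorems of Yau and Bochner (see \cite{Beauville}), $V$ has a K\"ahler metric for which all holomorphic $1$-forms are parallel. These forms span a trivial parallel subbundle of $\Omega_V^1$ of rank $q(V)$. Its orthogonal complement is a holomorphic subbundle of rank at most one, with determinant $\omega_V$, so it is trivial too. Hence $\Omega^1_V$ is trivial, the Albanese map is \'etale, and $V$ is an abelian variety.
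\end{proof}

That the partners of a complex abelian variety are abelian is a theorem of Huybrechts and Nieper-Wisskirchen \cite{HN}.

\subsection*{Proof of Theorem~\ref{thm:albanese}}
Let $A$ be the Albanese variety of $X$ and let $T=\Alb^1_X$. Pullback identifies $\Pic^0(\ov T)$ with $\Pic^0(\ov X)$, and by Lemma~\ref{lem:ob} it identifies $\delta_T$ with $\delta_X$. Tate's local duality theorem \cite[Cor.~I.3.4 and Rem.~I.3.7]{Milne} implies that the map
$$H^1(K,A)\too\Hom\big(\widehat A(K),\Br(K)\big)$$
given by the Tate pairing is injective. By Lemma~\ref{lem:tate}, the period of $T$ is thus the order of the homomorphism $\delta_X$. Since $\Br(K)$ embeds in $\bbQ/\bbZ$, this is the cardinality of the image of $\delta_X$. By Proposition~\ref{prop:image}, the torsors $\Alb^1_X$ and $\Alb^1_Y$ have the same period.

If $X$ is a torsor under an abelian variety, then so is $Y$, by Lemma~\ref{lem:abelian}. Each of them is then its own Albanese torsor, and has a rational point exactly when its period is one.\qed

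\medskip

The Brauer group of $\bbC(\!(t)\!)$ vanishes, so this field needs a different argument.

\begin{lemma}\label{lem:laurent}
Let $K=\bbC(\!(t)\!)$, and let $X$ and $Y$ be derived equivalent torsors under abelian varieties over $K$. If $X(K)\neq\emptyset$, then $Y(K)\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\Phi$ be an equivalence and let $x\in X(K)$. The complex $\Phi(\cO_X)^\vee\otimes\Phi(\cO_x)$ on $Y$ has Euler characteristic $\chi(\cO_X,\cO_x)=1$. By a theorem of Esnault, Levine and Wittenberg \cite{ELW}, the index of a smooth proper variety over $\bbC(\!(t)\!)$ divides the Euler characteristic of every coherent sheaf on it. So $\ind(Y)=1$. As the period divides the index, the torsor $Y$ is trivial.
\end{proof}

The next proposition holds over every field of characteristic zero.

\begin{proposition}\label{prop:two}
Let $Y$ be a smooth projective $K$-variety which is derived equivalent to an abelian variety $A$. Then $Y$ is a torsor of period at most two under an abelian variety.
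\end{proposition}

\begin{proof}
By Lemma~\ref{lem:abelian}, $Y$ is a torsor under an abelian variety $B$. Let $P\in\mathrm D(A\times Y)$ be an invertible kernel, let $J$ be the structure sheaf of the graph of $[-1]:A\to A$, and put $N=c_P(J)$. This is an invertible kernel on $Y\times Y$, defined over $K$. Conjugation by $J$ acts on $G_A=A(\ov K)\times\widehat A(\ov K)$ as inversion. By (F3), conjugation by $N$ acts on $G_Y$ as inversion. Applying this to the kernels $\Delta_\ast\cM$, we obtain
\begin{equation}\label{eq:inversion}
\ov N\otimes(\cM\boxtimes\cM)\simeq\ov N\qquad\text{for all }\cM\in\Pic^0(\ov Y)\,.
\end{equation}

Let $W$ be the support of $N$, with the reduced structure. Suppose that a geometric fibre of one of the projections $W\to Y$ contains a curve, with normalization $C$. The other projection gives a nonconstant map $\nu:C\to\ov Y$. By \eqref{eq:inversion} and Lemma~\ref{lem:det}, the map $\nu^\ast:\Pic^0(\ov Y)\to\Pic^0(C)$ is killed by a positive integer. Its source is divisible, so it is zero. By duality $\nu$ is constant, a contradiction.

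By (F1), both projections $W\to Y$ are therefore finite and bijective on geometric points. Since $Y$ is normal and the characteristic is zero, they are isomorphisms. So $W$ is the graph of a $K$-automorphism $\iota$ of $Y$. Applying Lemma~\ref{lem:det} to this graph, we find in the same way that $1+\iota^\ast$ is zero on $\Pic^0(\ov Y)$. Hence, once an origin of $\ov Y$ is chosen, $\iota$ has the form $y\mapsto b-y$. The fixed locus of $\iota$ is thus a $B[2]$-torsor over $K$ contained in $Y$. It follows that $[Y]$ lies in the image of $H^1(K,B[2])$, and $2[Y]=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sha}}
By Proposition~\ref{prop:two}, $Y$ is a torsor under an abelian variety $B$, and $2[Y]=0$. An invertible kernel remains invertible over each completion $K_v$ of $K$. By Theorem~\ref{thm:albanese} we have $Y(K_v)\neq\emptyset$ for every place $v$, that is, $[Y]\in\Sha(K,B)$.\qed

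\begin{remark}
By Theorem~\ref{thm:AAFH}, the class in Theorem~\ref{thm:sha} can be nonzero. The examples of \cite{AAFH} are the torsors $\Pic^{g-1}_C$ of certain curves $C$ of genus $g$. For these particular torsors, local triviality is a theorem of Lichtenbaum \cite{Lichtenbaum}. Poonen and Stoll \cite{PoonenStoll} have extended it to the torsors attached to polarizations.
\end{remark}

\section{Points and zero-cycles over local fields}\label{sec:local}
In this section $K$ is a local field or $\bbC(\!(t)\!)$. Every finite extension $L$ of $K$ is a field of the same kind. By the implicit function theorem, the set of $L$-points of a smooth $L$-variety is either empty or Zariski dense.

Let $X$ and $Y$ be smooth projective $K$-varieties and let $P\in\mathrm D(X\times Y)$ be invertible. We fix morphisms $f:X^0\to S$ and $g:Y^0\to S$ as in Proposition~\ref{prop:fibration}. The fibres of $f$ all have the same dimension $d$ and, by the deformation invariance of Hodge numbers, the same irregularity $q$.

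\begin{lemma}\label{lem:reduction}
Let $L/K$ be a finite extension with $X(L)\neq\emptyset$. Then there are derived equivalent smooth projective $L$-varieties $V$ and $V'$ of dimension $d$, with trivial canonical bundles, such that $q(V)\geq q$, the set $V(L)$ is nonempty, and $V'$ admits a morphism to $Y_L$. The same holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
Choose $x\in X^0(L)$ and put $s=f(x)$. By Proposition~\ref{prop:fibration}, the varieties $X_s$ and $Y_s$ satisfy the assumptions of Proposition~\ref{prop:cover} over $L$. Let $V\to X_s$ and $V'\to Y_s$ be the resulting covers. The irregularity does not decrease under finite covers, so $q(V)\geq q$. For the last assertion, note that by (F2) and (F4) the fibres of $g$ over $S(L)$ also have torsion canonical bundle, dimension $d$ and irregularity $q$. The same argument therefore applies to a point of $Y^0(L)$.
\end{proof}

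\begin{proposition}\label{prop:points}
If $q\geq d-1$, then \eqref{eq:points} holds for every finite extension $L/K$.
\end{proposition}

\begin{proof}
Assume that $X(L)\neq\emptyset$, and take $V$ and $V'$ as in Lemma~\ref{lem:reduction}. By Lemma~\ref{lem:abelian} they are torsors under abelian varieties. Theorem~\ref{thm:albanese} or Lemma~\ref{lem:laurent} shows that $V'(L)\neq\emptyset$, so $Y(L)\neq\emptyset$. The converse is proved in the same way.
\end{proof}

\begin{theorem}\label{thm:relative}
Let $u:X\to B$ and $v:Y\to B$ be surjective morphisms to a $K$-variety such that $P$ is set-theoretically supported on $X\times_BY$. Assume that the connected components $G$ of the general fibre of $u$ over $\ov K$ satisfy condition \eqref{eq:hyp}, with $G$ in place of $X_{\ov K}$ and $\dim G$ in place of $n$. Then \eqref{eq:points} holds for every finite extension $L/K$.
\end{theorem}

\begin{proof}
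By Proposition~\ref{prop:points}, it suffices to show that $q\geq d-1$. Choose a component $G$ of a general fibre of $u$ such that $u$ is smooth along $G$ and $G$ meets $\ov{X^0}$. Let $a$ be the Albanese map of $G$. By assumption, there is a line bundle $\cL=\omega_G^m\otimes a^\ast H$ whose sections define, on a dense open subset $G^0\subset G$ disjoint from the base locus, a morphism with all fibres of dimension at most one.

Choose a point $x\in G^0\cap\ov{X^0}$ and let $F$ be the fibre of $f$ through $x$. The assumption on the support of $P$ implies that every $P$-class lies in a fibre of $u$. Since $F$ is a connected $P$-class, we have $F\subset G$. The normal bundles of $F$ and $G$ in $\ov X$ are trivial, so $\omega_G|_F\simeq\omega_F$ is torsion.

Suppose that $q\leq d-2$. The restriction of $a$ to $F$ factors through the Albanese map of $F$, so its image has dimension at most $d-2$. Hence there is an integral projective surface $\Sigma\subset F$ which contains $x$ and is contracted by $a$. The line bundle $\cL|_\Sigma$ is torsion, so its space of sections has dimension at most one. The surface $\Sigma\cap G^0$ is therefore contracted by the morphism defined by $\cL$. This contradicts the choice of $G^0$.
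\end{proof}

Curves and abelian varieties satisfy \eqref{eq:hyp}. So Theorem~\ref{thm:relative} applies to every equivalence relative to an elliptic fibration or to a Lagrangian fibration, including those for which $X$ is a Calabi--Yau or hyperk\"ahler variety.

\subsection*{Proof of Theorem~\ref{thm:main}}
This is the case $B=\Spec K$ of Theorem~\ref{thm:relative}.\qed

\subsection*{Proof of Theorem~\ref{thm:index}}
The restriction of $\omega_X$ to a fibre of $f$ is torsion, so the general fibre of $f$ is contracted by the rational maps defined by the powers of $\omega_X^{\pm1}$. Under the first assumption this gives $d\leq 2$. Under the second we also have $d\leq2$, because $d=3$ would make $X$ itself a fibre of $f$.

Let $L/K$ be a finite extension with $X(L)\neq\emptyset$, and take $V$ and $V'$ as in Lemma~\ref{lem:reduction}. If $q(V)\geq d-1$, then $V'(L)\neq\emptyset$, by Lemma~\ref{lem:abelian} and Theorem~\ref{thm:albanese}. Otherwise $d=2$ and $q(V)=q(V')=0$, so $V$ and $V'$ are K3 surfaces. Hassett and Tschinkel \cite{HT} have proved that derived equivalent K3 surfaces have the same index, so $\ind(V')=1$. In both cases $Y_L$ has a zero-cycle of degree one, and hence $\ind(Y)$ divides $[L:K]$. As $L$ is arbitrary, $\ind(Y)$ divides $\ind(X)$. Exchanging $X$ and $Y$ in Lemma~\ref{lem:reduction} gives the opposite divisibility.\qed

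\begin{remark}\label{rem:reduction}
Suppose that $X$ and $Y$ are arbitrary derived equivalent smooth projective $K$-varieties with $X(K)\neq\emptyset$ and $Y(K)=\emptyset$. The varieties $V$ and $V'$ of Lemma~\ref{lem:reduction} then have the same properties, trivial canonical bundles, and dimension at most $\dim X$. By Lemma~\ref{lem:abelian}, Theorem~\ref{thm:albanese} and Lemma~\ref{lem:laurent}, they satisfy $q(V)\leq\dim V-2$. Esnault's question over $K$ is therefore equivalent to its special case for varieties $V$ with $\omega_V\simeq\cO_V$ and $q(V)\leq\dim V-2$. This case is not treated here.
\end{remark}

\end{document}
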